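\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\1}{\bm{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Goldbach primes to large moduli]{On the distribution of Goldbach primes to large moduli and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for almost all even $N$, the Goldbach primes $\PP\cap(N-\PP)$ have level of distribution $1-\varepsilon$ in the residue classes defined by a non-degenerate polynomial congruence $f(p,N-p)\equiv0\bmod d$. For $f=ax_1x_2+b$ and factorable weights we reach the level $281/256-\varepsilon$, which exceeds $1$. It follows that almost every multiple of $6$ is a sum of two primes $p_1,p_2$ with $2p_1p_2+1\in\PP_2$. This replaces the $\PP_{13}$ of Akeno by the limit set by the parity obstruction. For a non-degenerate polynomial of degree $k$ we obtain $\PP_{k+1}$.
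\end{abstract}

\maketitle

\section{Introduction}

We write $\PP$ for the primes and $\PP_k$ for the positive integers with at most $k$ prime factors, counted with multiplicity. By a classical theorem,
\[ \sum_{m+n=N}\Lambda(m)\Lambda(n)=\Sing(N)N+O\big(X(\ln X)^{-A}\big) \]
for every $N\le X$ outside a set of size $O(X(\ln X)^{-A})$. Here
\[ \Sing(N)=\prod_p\Big(1-\frac{\nu_N(p)}p\Big)\Big(1-\frac1p\Big)^{-2},\qquad
\nu_N(p)=\begin{cases}1&(p\mid N),\\2&(p\nmid N).\end{cases} \]
In order to sieve the primes $p$ with $N-p\in\PP$, one needs to bound
\[ R_{d,l}(N)=\sum_{\substack{m+n=N\\ m\equiv l\bmod d}}\Lambda(m)\Lambda(n)-\frac{\Sing(N)N}{\psi_N(d)},\qquad
\psi_N(d)=d\prod_{p\mid d}\Big(1-\frac{\nu_N(p)}p\Big), \]
where $(d,l(N-l))=1$, on average over $d\le X^\theta$ with $\theta$ as large as possible.

If $l$ does not depend on $N$, the circle method and the Bombieri--Vinogradov theorem allow any $\theta<1/2$; see Mikawa \cite{Mik} and Kawada \cite{Kaw}. Tolev \cite{Tol} and Matom\"aki \cite{Mat} treated fixed congruence conditions on both summands at once.

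A condition such as $d\mid 2p_1p_2+1$ leads instead to classes $l$ that move with $N$. The method of Maier and Pomerance \cite{MP} gives a small positive $\theta$ in this situation. Recently Akeno \cite{Ake} obtained any $\theta<1/6$ for a smoothed version of $\sup_l|R_{d,l}(N)|$. He deduced that almost all multiples of $6$ are of the form $p_1+p_2$ with $2p_1p_2+1\in\PP_{13}$.

An estimate for $\sup_l|R_{d,l}(N)|$ with $\theta>1/2$ would, on fixing $l$ and summing over $N$, give a smoothed form of the Elliott--Halberstam conjecture at level $\theta$. In this paper we show that the difficulty lies only in those families of classes which keep one of the two summands in a fixed progression. If both classes move with $N$, every level below $1$ is admissible.

\begin{thm}\label{T1}
Let $\theta\in(0,1)$ and $A,B>0$. For each $d\le X^\theta$, let $\Omega_d$ be a subset of $(\Z/d\Z)^\times\times(\Z/d\Z)^\times$ with at most $\tau(d)^B$ elements in each row and in each column. Then
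\begin{equation}\label{eT1}
\sum_{N\le X}\sum_{d\le X^\theta}\tau(d)^B\sum_{l:\,(l,N-l)\in\Omega_d}|R_{d,l}(N)|\ll\frac{X^2}{(\ln X)^A},
\end{equation}
uniformly in the sets $\Omega_d$.
\end{thm}

As $A$ is arbitrary, the sum over $d$ is $O(X(\ln X)^{-A})$ for all but $O(X(\ln X)^{-A})$ integers $N\le X$. Theorem \ref{T1} does not contain the estimate of \cite{Ake}, since it has no supremum over $l$. It does cover polynomial congruences.

Call $f\in\Z[x_1,x_2]$ \emph{non-degenerate} if it is irreducible over $\Q$ and is not a polynomial in just one of $x_1$, $x_2$, $x_1+x_2$. For such $f$ we take
\begin{equation}\label{Omega}
\Omega_d=\{(l_1,l_2):(l_1l_2,d)=1,\ d\mid f(l_1,l_2)\},\qquad \rho_N(d)=\#\{l:(l,N-l)\in\Omega_d\}.
\end{equation}
For even $N$ we put $g_N(d)=\rho_N(d)/\psi_N(d)$ and
\[ A_N(d)=\sum_{\substack{m+n=N\\ d\mid f(m,n)}}\Lambda(m)\Lambda(n),\qquad E_N(d)=A_N(d)-g_N(d)\Sing(N)N. \]
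Theorem \ref{T1} shows that $E_N(d)$ is small on average over squarefree $d\le X^{1-\varepsilon}$. For the polynomials $ax_1x_2+b$ we can take moduli larger than the number of terms in the sum.

\begin{thm}\label{T2}
Let $f=ax_1x_2+b$, where $a,b$ are non-zero integers, and let $\varepsilon,A>0$. Uniformly for real coefficients $|\beta_q|\le1$, we have
\[ \sum_{\substack{N\le X\\2\mid N}}\ \sum_{r\le X^{1-\varepsilon}}\Big|\sum_{q\le X^{25/256-\varepsilon}}\beta_q\,\mu(rq)^2E_N(rq)\Big|\ll\frac{X^2}{(\ln X)^A}. \]
\end{thm}

In particular, the level for well-factorable weights is $281/256=1.0976\ldots$, up to $\varepsilon$.

We turn to the applications. Call $N$ \emph{admissible} for $f$ if for every prime $p$ there is an $l$ with $p\nmid l(N-l)f(l,N-l)$.

\begin{thm}\label{T3}
Let $A>0$. Every multiple $N\le X$ of $6$, apart from $O(X(\ln X)^{-A})$ exceptions, can be written as $N=p_1+p_2$ with primes $p_1,p_2$ such that
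\[ 2p_1p_2+1\in\PP_2. \]
More generally, if $ab\ne0$, the same holds with $|ap_1p_2+b|\in\PP_2$ for the integers $N$ that are admissible for $ax_1x_2+b$.
\end{thm}

\begin{thm}\label{T4}
Let $A>0$, and let $f$ be non-degenerate of total degree $k$. Every admissible $N\le X$, apart from $O(X(\ln X)^{-A})$ exceptions, can be written as $N=p_1+p_2$ with primes $p_1,p_2$ such that $|f(p_1,p_2)|\in\PP_{k+1}$.
\end{thm}

These are the numbers of prime factors that Iwaniec \cite{Iw78} obtained for $n^2+1$, and Richert \cite{Ric} for a polynomial of degree $k$ in one variable, when the argument runs over all integers. Thus, for almost all $N$, these bounds survive the requirement that $m$ and $N-m$ both be prime. We do not break the parity barrier. For linear $f$, such as the polynomial $x_1-x_2+1$ of \cite{Ake}, a variance computation based on the results of Green, Tao and Ziegler \cite{GT,GTZ} gives more, so the interest of Theorem \ref{T4} is in $k\ge2$.

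We do not use a dissection into major and minor arcs. Theorem \ref{T1} rests on a Barban--Davenport--Halberstam theorem for Gowers norms, Corollary \ref{BDH}. For moduli below $X^{1/2}$, Gowers norms in progressions were studied by Shao \cite{Shao}. We deduce our estimate from Leng's theorem \cite{Leng} by concatenation. That technique is due to Tao and Ziegler \cite{TZ}, and was made quantitative by Peluse and Prendiville \cite{PP} and by Kravitz, Kuca and Leng \cite{KKL}. It was used for problems on primes in \cite{GS,MTW}.

For Theorem \ref{T2} we regard a solution of $rt=amn+b$ as a matrix of determinant $b$. Three applications of the Cauchy--Schwarz inequality along short unipotent orbits remove both von Mangoldt functions and the dependence on $N$. What remains is a lattice point problem in $\SL_2(\Z)$ with eight congruence conditions. The plan of passing level $1$ with a bilinear remainder comes from \cite{Iw78}, and the use of automorphic kernels is in the spirit of Grimmelt and Merikoski \cite{GM}. The exponent $25/256=\frac18(1-2\cdot\frac7{64})$ comes from the Kim--Sarnak bound \cite{KS}. All results are unconditional, and none uses the recently announced proof of the generalized Riemann hypothesis (see \cite{Liu}).

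\subsection{Notation}
Throughout, $X$ is a large integer and
\[ L=\ln X,\qquad y=\exp(L^{2/3}),\qquad P(z)=\prod_{p<z}p. \]
An integer is \emph{rough} if it is coprime to $P(y)$. We write $d\sim D$ for $D<d\le2D$, and $\E$ for an average. A quantity is \emph{negligible} if it is $O(X^2L^{-A})$ for every $A$. Implied constants may depend on $f$ and on the fixed parameters, and they are ineffective.

\subsection{AI tool disclosure}
The arguments and the text of this paper were produced by an AI model. They have not been verified with a proof assistant.

\section{Gowers norm estimate}

For a real function $F$, put $\Delta_hF(x)=F(x)F(x+h)$ and $\Delta_{\bm h}=\Delta_{h_1}\cdots\Delta_{h_s}$. If $F$ is finitely supported on $\Z$, we use the unnormalized norm
\[ \|F\|_{U^s}^{2^s}=\sum_{x\in\Z}\sum_{\bm h\in\Z^s}\Delta_{\bm h}F(x). \]
Let $F_{l,d}(x)=F(x)\1_{x\equiv l\bmod d}$. The aim of this section is the following estimate.

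\begin{thm}\label{Gow}
Let $s\ge2$ and $\theta\in(0,1)$. There exist $u\ge2$ and $c>0$, depending only on $s$ and $\theta$, with the following property. Let $F:\Z\to[-1,1]$ be supported on $[1,X]$, and put $\delta=X^{-u-1}\|F\|_{U^u}^{2^u}$. Then, for $1/2\le D\le X^\theta$,
\[ \sum_{d\sim D}\sum_{l\bmod d}\|F_{l,d}\|_{U^s}^{2^s}\ll\delta^cL^3D^2(X/D)^{s+1}. \]
\end{thm}

We work in a finite abelian group $G$. For a probability measure $\mu$ on $G$, let $\tilde\mu$ be the law of the difference of two independent samples from $\mu$. For a list $\bm\mu=(\mu_1,\dots,\mu_s)$ with $s\ge1$, and $F:G\to[-1,1]$, put
\[ [F]_{\bm\mu}=\E_{x\in G}\,\E_{\bm h}\,\Delta_{\bm h}F(x), \]
where the $h_i$ are independent with laws $\tilde\mu_i$. This is the $2^s$-th power of a box norm. It lies in $[0,1]$, it does not depend on the order of the list, and $[F]_{\bm\lambda,\bm\mu}$ is the average of $[\Delta_{\bm h}F]_{\bm\mu}$ over $\bm h$ with laws $\tilde\lambda_i$. The Gowers--Cauchy--Schwarz inequality \cite[Appendix B]{GT} gives
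\begin{equation}\label{GCS}
\Big|\E_x\E_{\bm h}\prod_{\omega\in\{0,1\}^s}F_\omega(x+\omega\cdot\bm h)\Big|^{2^s}\le[F_0]_{\bm\mu}
\end{equation}
whenever all the $F_\omega$ take values in $[-1,1]$.

The next two lemmas are versions of the concatenation argument of \cite{KKL}. We include the proofs.

\begin{lem}\label{step}
Let $i,j$ range over a finite set. For each $i$, let $\mu_i$ be a probability measure and $\bm\nu_i$ a list of $k\ge0$ probability measures. Let $\bm\lambda$ be a list that does not depend on $i$. Then
\[ \big(\E_i[F]_{\bm\lambda,\bm\nu_i,\mu_i}\big)^{2\cdot4^k}\le\E_{i,j}[F]_{\bm\lambda,\bm\nu_i,\bm\nu_j,\mu_i*\mu_j}. \]
\end{lem}

\begin{proof}
By Jensen's inequality, the general case follows from the case of empty $\bm\lambda$ applied to the functions $\Delta_{\bm h}F$. In that case $[F]_{\bm\nu_i,\mu_i}=\E_xF(x)\mathcal D_i(x)$, where
\[ \mathcal D_i(x)=\E_v\,F(x+v)\,\E_{\bm h}\prod_{\omega\in\{0,1\}^k\setminus\{0\}}\Delta_vF(x+\omega\cdot\bm h). \]
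Here $v$ has law $\tilde\mu_i$, and $\bm h$ is drawn according to $\bm\nu_i$ as above. By the Cauchy--Schwarz inequality,
\[ \big(\E_i[F]_{\bm\nu_i,\mu_i}\big)^2\le\E_{i,j}\E_x\mathcal D_i(x)\mathcal D_j(x). \]
Let $v,v'$ be the shifts in $\mathcal D_i,\mathcal D_j$. Their difference has the law associated with $\mu_i*\mu_j$. If $k=0$, this completes the proof.

If $k\ge1$, fix $i,j,v,v'$. The remaining average has the form \eqref{GCS} for the list $(\bm\nu_i,\bm\nu_j)$, with $F_0(x)=F(x+v)F(x+v')$. The vertices $(\omega,0)$ and $(0,\omega)$ with $\omega\neq0$ carry $\Delta_vF$ and $\Delta_{v'}F$, and the other vertices carry the function $1$. So its $4^k$-th power is at most $[\Delta_{v'-v}F]_{\bm\nu_i,\bm\nu_j}$. We now average, using Jensen's inequality.
\end{proof}

\begin{lem}\label{concat}
Let $s\ge1$ and $j\ge0$. There exist $C,r,t\ge1$ and sets $J_1,\dots,J_r\subset\{1,\dots,t\}$ of size $2^j$, depending only on $s$ and $j$, such that for every finite family $(\mu_i)$ of probability measures,
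\[ \big(\E_i[F]_{\mu_i,\dots,\mu_i}\big)^C\le\E_{i_1,\dots,i_t}[F]_{\mu_{J_1},\dots,\mu_{J_r}}. \]
Here $\mu_i$ is repeated $s$ times, and $\mu_J$ is the convolution of the $\mu_{i_v}$ with $v\in J$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. Assume the result for $j$, and regard $\bm i=(i_1,\dots,i_t)$ as a single index. We consider averages of box norms over several independent copies of $\bm i$, in which every entry of the list is of one of two kinds. An \emph{old} entry is some $\mu_{J_w}$ evaluated at one copy. A \emph{new} entry is the convolution of two such measures evaluated at different copies. Let $n_v$ be the number of old entries attached to the $v$-th copy.

If $n_v\ge1$, fix the other copies and apply Lemma \ref{step} to the $v$-th one. We take $\mu_i$ to be one of its old entries, $\bm\nu_i$ to be the other entries that involve it, and $\bm\lambda$ to be the rest. Then we average over the other copies by Jensen's inequality. The result is an average of the same type. The $v$-th copy has been replaced by two copies with $n_v-1$ old entries each, and the other $n_{v'}$ are unchanged. Hence $\sum_v(3^{n_v}-1)$ has decreased. After a bounded number of steps all entries are new, which is the result for $j+1$.
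\end{proof}

\begin{proof}[Proof of Theorem \ref{Gow}]
Put $K=\lceil4X/D\rceil$, and choose $\ell=2^j\ge1/(1-\theta)$, so that $K^\ell\ge X$. Let $\mu_d$ be the uniform measure on $\{d,2d,\dots,Kd\}$. We work in $G=\Z/M\Z$ with $M=100\ell X$, which is large enough to prevent wrap-around below. We have
\[ \sum_{l\bmod d}\|F_{l,d}\|_{U^s}^{2^s}=\sum_{\substack{\bm h\in(d\Z)^{s-1}\\|h_i|\le X}}\ \sum_{l\bmod d}\Big(\sum_{x\equiv l\bmod d}\Delta_{\bm h}F(x)\Big)^2. \]
For each $l$ there are $\gg K$ integers $x\equiv l\bmod d$ for which $\{x+d,\dots,x+Kd\}$ contains every element of $[1,X]$ in the class $l$. So the sum over $l$ on the right is
\[ \ll\frac1K\sum_x\Big(\sum_{n\le K}\Delta_{\bm h}F(x+nd)\Big)^2=KM[\Delta_{\bm h}F]_{\mu_d}. \]
These terms are non-negative, and $\tilde\mu_d(h)\gg1/K$ for $h\in d\Z$ with $|h|\le X$. Therefore
\[ \sum_{l\bmod d}\|F_{l,d}\|_{U^s}^{2^s}\ll K^sX[F]_{\mu_d,\dots,\mu_d}. \]
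By Lemma \ref{concat}, it remains to prove that
\begin{equation}\label{goal}
\E_{d_1,\dots,d_t\sim D}[F]_{\mu_{J_1},\dots,\mu_{J_r}}\ll L^3\delta^{1/(2r+2)},
\end{equation}
where we take $u=r+1$.

Let $|J|=\ell$. The maximum of $\tilde\mu_J$ is $\tilde\mu_J(0)$. Its average over the $d_v$ is the probability that $\sum_{v\in J}d_vn_v=0$, where the $n_v$ are independent differences of two uniform elements of $\{1,\dots,K\}$. All the $n_v$ vanish with probability $K^{-\ell}\le1/X$. Otherwise at least two of them are non-zero. The product $d_vn_v$ takes a given value $n\ne0$ with probability $O(\tau(|n|)/X)$. Conditioning on the other terms and using the Cauchy--Schwarz inequality, we get
\[ \E_{d_1,\dots,d_t}\,\tilde\mu_J(0)\ll\frac1X+\frac1{X^2}\sum_{n\le10X}\tau(n)^2\ll\frac{L^3}X. \]
So, for any $Y>0$, we have $\tilde\mu_{J_w}\le Y/M$ for all $w$, except for a proportion $O(L^3/Y)$ of the tuples $(d_v)$. For the other tuples,
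\[ [F]_{\mu_{J_1},\dots,\mu_{J_r}}\le Y^r\,\E_{\bm h\in G^r}|\E_x\Delta_{\bm h}F(x)|\le Y^r\delta^{1/2}, \]
again by the Cauchy--Schwarz inequality. We may assume that $\delta>0$, and the choice $Y=\delta^{-1/(2r+2)}$ gives \eqref{goal}.
\end{proof}

Put $w=\exp(L^{1/10})$ and
\[ \Lambda^\sharp(n)=\1_{(n,P(w))=1}\prod_{p<w}\Big(1-\frac1p\Big)^{-1},\qquad \Phi=(\Lambda-\Lambda^\sharp)\1_{[1,X]}. \]

\begin{lem}\label{Leng}
For all $u\ge2$ and $A>0$ we have $\|\Phi\|_{U^u}^{2^u}\ll X^{u+1}L^{-A}$.
\end{lem}

\begin{proof}
Leng \cite[Theorem 6]{Leng} proved this, with a saving of $\exp(-L^c)$, for $\Lambda^\sharp$ modified by the contribution of a possible Siegel zero; see also \cite[\S4]{MTW}. By Tao and Ter\"av\"ainen \cite[Theorem 2.5]{TT}, the modification has normalized $U^u$ norm $O(\tilde q^{-c})$, where $\tilde q$ is the exceptional conductor. Siegel's theorem gives $\tilde q\gg_AL^A$.
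\end{proof}

Since $\Phi\ll L$, Theorem \ref{Gow} yields the following.

\begin{cor}\label{BDH}
For $s\ge2$, $\theta\in(0,1)$, $A>0$ and $1/2\le D\le X^\theta$, we have
\[ \sum_{d\sim D}\sum_{l\bmod d}\|\Phi_{l,d}\|_{U^s}^{2^s}\ll D^2(X/D)^{s+1}L^{-A}. \]
\end{cor}

\section{Level of distribution of Goldbach primes}

\subsection{Arithmetic lemmas}

We use the fundamental lemma of the sieve in the following form \cite[Lemma 6.8]{FI}.

\begin{lem}\label{FL}
Let $C\ge1$, $z\ge2$ and $s=\ln Z/\ln z\ge9C+1$. There are weights $|\lambda^\pm_h|\le1$, supported on $h\mid P(z)$ with $h\le Z$, such that
\[ \sum_{h\mid n}\lambda_h^-\le\1_{(n,P(z))=1}\le\sum_{h\mid n}\lambda_h^+. \]
Moreover, for every multiplicative $g$ with $0\le g(p)\le\min(C/p,1-1/p)$,
\[ \sum_h\lambda_h^\pm g(h)=(1+O_C(e^{-s}))\prod_{p<z}(1-g(p)). \]
\end{lem}

\begin{lem}\label{model}
Let $\theta<1$, $N\le X$, $d\le X^\theta$ and $(d,l(N-l))=1$. Then
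\[ \sum_{\substack{m+n=N,\ m,n\ge1\\ m\equiv l\bmod d}}\Lambda^\sharp(m)\Lambda^\sharp(n)=\frac{\Sing(N)N}{\psi_N(d)}+O\Big(\frac X{d\,w^{1/2}}\Big). \]
\end{lem}

\begin{proof}
If $N$ is odd, the sum and the main term both vanish. Let $N$ be even. We are sifting the integers $m<N$ in the class $l\bmod d$ by $\nu_N(p)$ classes modulo each prime $p<w$ with $p\nmid d$. By Lemma \ref{FL} with $Z=X^{(1-\theta)/2}$, the number of survivors is
\[ \big(1+O(w^{-1})\big)\frac Nd\prod_{p<w,\ p\nmid d}\Big(1-\frac{\nu_N(p)}p\Big)+O(ZL). \]
We multiply by $\prod_{p<w}(1-1/p)^{-2}$. The main term then differs from $\Sing(N)N/\psi_N(d)$ only in the factors at primes $p\ge w$, whose product is $1+O(L/w)$. Finally, $\Sing(N)/\psi_N(d)\ll L/d$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

For each $d$ there are $O(X\tau(d)^B)$ pairs $(N,l)$ in \eqref{eT1}. So the total contribution of the error term in Lemma \ref{model} is negligible. For $1\le m,n\le X$ we have
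\[ \Lambda(m)\Lambda(n)-\Lambda^\sharp(m)\Lambda^\sharp(n)=\Phi(m)\Lambda(n)+\Lambda^\sharp(m)\Phi(n). \]
The hypothesis on $\Omega_d$ is symmetric in rows and columns. It therefore suffices to show that
\begin{equation}\label{conv}
\sum_{d\sim D}\tau(d)^B\sum_{(l_1,l_2)\in\Omega_d}\|\Phi_{l_1,d}*H_{l_2,d}\|_1
\end{equation}
is negligible for $1/2\le D\le X^\theta$ and any real $H\ll L$ supported on $[1,X]$. Here $*$ is additive convolution, and $\Omega_d$ is empty for $d>X^\theta$.

Put $K=X/D$. The convolution is supported on $O(K)$ integers. The $U^2$ norm is the $L^4$ norm of the Fourier transform, so Parseval's identity and the Cauchy--Schwarz inequality give
\[ \|\Phi_{l_1,d}*H_{l_2,d}\|_1\ll K^{1/2}\|\Phi_{l_1,d}\|_{U^2}\|H_{l_2,d}\|_{U^2}\ll K^{5/4}L\,\|\Phi_{l_1,d}\|_{U^2}. \]
Each $l_1$ occurs at most $\tau(d)^B$ times. By H\"older's inequality and Corollary \ref{BDH}, the sum \eqref{conv} is
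\[ \ll K^{5/4}L\Big(\sum_{d\sim D}d\,\tau(d)^{8B/3}\Big)^{3/4}\big(D^2K^3L^{-A}\big)^{1/4}\ll X^2L^{O(1)-A/4} \]
for every $A$. This proves the theorem. \qed

\subsection{Polynomial congruences}

\begin{lem}\label{poly}
Let $f$ be non-degenerate.
\begin{enumerate}
\item For every prime $p$, each of the lines $x_1=c$, $x_2=c$, $x_1+x_2=c$ in $\F_p^2$ contains $O(1)$ zeros of $f$. In particular, $\rho_N(d)\le\tau(d)^{O(1)}$ for squarefree $d$.
\item For $\theta<1$ and $B>0$, the following sum is negligible:
\[ \sum_{N\le X,\ 2\mid N}\ \sum_{d\le X^\theta}\mu(d)^2\tau(d)^B|E_N(d)|. \]
\end{enumerate}
\end{lem}

\begin{proof}
View $f$ as a polynomial in $x_2$. By non-degeneracy, its coefficients have no common factor in $\Q[x_1]$. So some $\Z[x_1]$-linear combination of them is a non-zero integer. If $p$ does not divide this integer, then $f(c,x_2)$ is a non-zero polynomial modulo $p$ for every $c$. The other lines are treated in the same way after a change of variables. This proves (1).

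By (1), Theorem \ref{T1} applies to the sets \eqref{Omega} with $d$ squarefree. It remains to bound the terms of $A_N(d)$ with $(mn,d)>1$. In such a term, $m$ or $n$ is a power of a prime $p\le X^\theta$. There are $O(X^{1+\theta}L)$ such pairs $(m,n)$, and each occurs for $X^{o(1)}$ moduli unless $f(m,n)=0$. There are $O(X)$ pairs with $f(m,n)=0$. So these terms contribute at most $X^{1+\theta+o(1)}$.
\end{proof}

\section{Moduli larger than $X$}

In this section $f=ax_1x_2+b$. We may assume that $\varepsilon<1/100$, and we put
\[ Q=X^{25/256-\varepsilon},\qquad \iota(q)=\prod_{p\mid q}(p+1). \]

\subsection{Analytic lemma}

Let $\|g\|$ be the Euclidean norm of a matrix $g$. For $\Gamma\subset\SL_2(\Z)$ and $g\in\SL_2(\R)$, put
\[ n_\Gamma(g)=\#\{\gamma\in\Gamma:\|g^{-1}\gamma g\|\le3\}. \]
The following is a standard form of the hyperbolic lattice point estimate, with the dependence on the group made explicit. See \cite{GM} for more general results of this kind.

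\begin{lem}\label{lattice}
Let $Z\ge2$. There exist a number $0<\kappa\ll Z^2$ and a compactly supported function $\mathcal K:\SL_2(\R)\to[0,1]$, equal to $1$ for $\|g\|\le Z$, with the following property. For every congruence subgroup $\Gamma$ containing $-I$ and all $g_1,g_2\in\SL_2(\R)$,
\[ \sum_{\gamma\in\Gamma}\mathcal K(g_1^{-1}\gamma g_2)=\frac\kappa{[\SL_2(\Z):\Gamma]}+O\Big(Z^{39/32}\sqrt{n_\Gamma(g_1)n_\Gamma(g_2)}\Big). \]
The implied constants are absolute.
\end{lem}

\begin{proof}
On the upper half-plane $\mathbb H$ we have $\|g\|^2=2\cosh\dist(g\mathrm i,\mathrm i)$. Define $\varrho$ by $2\cosh\varrho=Z^2$. Let $\chi(z,z')$ be the indicator of $\dist(z,z')\le\varrho+2$. Let $\phi(z,z')$ be the indicator of $\dist(z,z')\le1$, divided by the area of a unit disc. Put
\[ \mathcal K(g)=\iint\phi(g\mathrm i,z)\chi(z,z')\phi(z',\mathrm i)\,dz\,dz', \]
where we integrate against hyperbolic area. By the triangle inequality, $\mathcal K(g)=1$ for $\|g\|\le Z$.

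Let $T$ be the operator on $L^2(\Gamma\backslash\mathbb H)$ defined by $\chi$, and let $\phi_g(z)=\sum_{\gamma\in\Gamma}\phi(\gamma g\mathrm i,z)$. Unfolding gives
\[ \langle T\phi_{g_2},\phi_{g_1}\rangle=2\sum_{\gamma\in\Gamma}\mathcal K(g_1^{-1}\gamma g_2),\qquad\langle\phi_g,1\rangle=2,\qquad\|\phi_g\|_2^2\ll n_\Gamma(g). \]
For the last bound we used $2\cosh2<9$. The operator $T$ multiplies constants by the area $\mathfrak a\ll Z^2$ of a disc of radius $\varrho+2$. As $\Gamma\backslash\mathbb H$ has area $\frac\pi3[\SL_2(\Z):\Gamma]$, the constants contribute the main term, with $\kappa=6\mathfrak a/\pi$.

On the orthogonal complement of the constants, the spectrum of the Laplacian consists of numbers $1/4+t^2$ with $|\operatorname{Im}t|\le\vartheta=7/64$, by Kim and Sarnak \cite{KS}. There $T$ acts by the Selberg transform \cite[Chapters 1 and 7]{IwSp}
\[ h(t)=2\pi\int_0^{\varrho+2}P_{-1/2+\mathrm it}(\cosh v)\sinh v\,dv. \]
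The Legendre function satisfies
\[ |P_{-1/2+\mathrm it}(\cosh v)|\le\frac1\pi\int_0^\pi(\cosh v+\sinh v\cos x)^{\vartheta-1/2}dx\ll(\sinh v)^{\vartheta-1/2}. \]
Hence $h(t)\ll e^{(1/2+\vartheta)\varrho}\ll Z^{39/32}$, and the lemma follows.
\end{proof}

\subsection{A trilinear estimate}

\begin{prop}\label{tri}
Let $X^{231/256}\le R\le X^{1-\varepsilon/2}$, and let $q_0\mid P(y)$ with $q_0\le X^{\varepsilon/2}$. Let $\beta_q\in[-1,1]$ be supported on rough squarefree $q\le Q$, and put
\[ W(t)=\sum_q\beta_q\Big(\1_{q\mid t}-\frac1{\iota(q)}\Big). \]
Let $F_1,F_2$ and $c_r$ be functions $\Z\to[-1,1]$, with $F_1,F_2$ supported on $[1,X]$. Then
\[ T:=\sum_{\substack{r\sim R\\q_0\mid r}}\ \sum_{\substack{m,n,t\\rt=amn+b}}F_1(m)F_2(n)c_r(m+n)W(t)\ll\frac{X^2}{q_0\,y^{1/9}}. \]
\end{prop}

\begin{proof}
\emph{Step 1: removing the coefficients.} We identify a solution of $rt=amn+b$ with the matrix
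\[ \mathbf M=\begin{pmatrix}r&m\\an&t\end{pmatrix} \]
of determinant $b$. For any integer matrix $\mathbf M$, put
\[ t_{\mathbf M}(i,j)=\begin{pmatrix}aj&1\end{pmatrix}\mathbf M\begin{pmatrix}i\\1\end{pmatrix}. \]
For fixed $r,i,j$, the map $(m,n,t)\mapsto(m+ri,\,n+rj,\,t_{\mathbf M}(i,j))$ permutes the solutions. Let $H=\lfloor y/10\rfloor$. We apply this map with $(i,j)=(h_1+h_3,h_2-h_3)$ and average over $1\le h_1,h_2,h_3\le H$. This gives
\begin{multline*}
T=\sum_{\mathbf M\in\mathcal S}\E_{h_1,h_2,h_3}F_1(m+r(h_1+h_3))\,F_2(n+r(h_2-h_3))\\
\times c_r(m+n+r(h_1+h_2))\,W\big(t_{\mathbf M}(h_1+h_3,h_2-h_3)\big),
\end{multline*}
where $\mathcal S$ is the set of solutions with $r\sim R$, $q_0\mid r$ and $|m|,|n|\le2X$. Given $r$ and $m$, the integer $n$ lies in at most $|b|$ classes modulo $r$. So $|\mathcal S|\ll X^2/q_0$.

Each of the factors $F_1,F_2,c_r$ is independent of one of the variables $h_1,h_2,h_3$. By three applications of the Cauchy--Schwarz inequality, the eighth power of the inner average is at most
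\[ \square(\mathbf M)=\E_{\bm h^0,\bm h^1}\prod_{\omega\in\{0,1\}^3}W\big(t_{\mathbf M}(i_\omega,j_\omega)\big),\qquad
(i_\omega,j_\omega)=(h_1^{\omega_1}+h_3^{\omega_3},\,h_2^{\omega_2}-h_3^{\omega_3}), \]
where $\bm h^0,\bm h^1\in\{1,\dots,H\}^3$. Being an average of squares, $\square(\mathbf M)$ is non-negative for every integer matrix $\mathbf M$. By H\"older's inequality, it suffices to prove that
\begin{equation}\label{box}
\sum_{\mathbf M\in\mathcal S}\square(\mathbf M)\ll\frac{X^2L^{O(1)}}{q_0\,y}.
\end{equation}

\emph{Step 2: passing to $\SL_2(\Z)$.} The integer matrices of determinant $b$ form finitely many cosets $\SL_2(\Z)\sigma$. Fix one of them, and write $\mathbf M=\gamma\sigma$. Put $K=X/R$, so that $X^{\varepsilon/2}\le K\le X^{25/256}$, and let
\[ g_1=\diag(K^{-1/2},K^{1/2}),\qquad g_2=\sigma\diag(K^{1/2},b^{-1}K^{-1/2}). \]
For $\gamma\sigma\in\mathcal S$, the entries of
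\[ g_1^{-1}\gamma g_2=\begin{pmatrix}Kr&m/b\\an&t/(bK)\end{pmatrix} \]
are $O(X)$. Take $\mathcal K$ from Lemma \ref{lattice} with a suitable $Z\asymp X$. By positivity, the contribution of our coset to \eqref{box} is at most
\begin{equation}\label{major}
\sum_{\gamma\in\mathcal C_0}\mathcal K(g_1^{-1}\gamma g_2)\,\square(\gamma\sigma).
\end{equation}
Here $\mathcal C_0$ is the set of $\gamma\in\SL_2(\Z)$ for which $q_0'=q_0/(q_0,b)$ divides the upper left entry of $\gamma\sigma$.

Fix $\bm h^0,\bm h^1$, and write $t_\omega=t_{\gamma\sigma}(i_\omega,j_\omega)$. For a prime $p\ge y$, we have $p\mid t_\omega$ if and only if $\gamma$ maps
\[ \xi_\omega=\sigma\begin{pmatrix}i_\omega\\1\end{pmatrix}\qquad\text{to}\qquad\eta_\omega=\begin{pmatrix}1\\-aj_\omega\end{pmatrix} \]
as points of the projective line over $\F_p$. Similarly, $\mathcal C_0$ is defined by prescribing the image of one point modulo each $p\mid q_0'$. Let $\mathbf P$ and $\mathbf E$ denote probability and expectation when $\gamma$ is uniformly distributed in $\SL_2(\Z/P(X)\Z)$. The reductions of $\gamma$ modulo different primes are independent, and $\mathbf P(\mathcal C_0)=1/\iota(q_0')\ll1/q_0$.

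\emph{Step 3: counting.} Let $q_\omega$, for $\omega\in\{0,1\}^3$, be rough and squarefree, and let $S\subset\{0,1\}^3$. Let $\mathcal C$ be the set of $\gamma\in\mathcal C_0$ with $q_\omega\mid t_\omega$ for all $\omega\in S$. We claim that
\begin{equation}\label{count}
\sum_{\gamma\in\mathcal C}\mathcal K(g_1^{-1}\gamma g_2)=\kappa\,\mathbf P(\mathcal C)+O\big(X^{39/32}(1+K/q)\big),
\end{equation}
where $q$ may be taken to be $1$ or any $q_\omega$ with $\omega\in S$.

Recall that $\SL_2(\Z)$ surjects onto $\SL_2(\Z/P(X)\Z)$. So if $\mathcal C$ is empty, then $\mathbf P(\mathcal C)=0$ and there is nothing to prove. Otherwise $\mathcal C=\gamma_0\Gamma$, where $\Gamma$ is the common stabilizer of the points whose images are prescribed. This is a congruence subgroup containing $-I$, of index $1/\mathbf P(\mathcal C)$. We apply Lemma \ref{lattice} with $\gamma_0^{-1}g_1$ in place of $g_1$. It remains to show that $n_{\Gamma'}(g_1)$ and $n_\Gamma(g_2)$ are $O(1+K/q)$, where $\Gamma'=\gamma_0\Gamma\gamma_0^{-1}$.

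If $\|g_1^{-1}\gamma g_1\|\le3$, then the upper right entry of $\gamma$ is at most $3/K<1$ in size. So $\gamma=\pm\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$ with $v\ll K$. If also $\gamma\in\Gamma'$ and $\omega\in S$, then $\gamma$ fixes $\eta_\omega$ modulo each $p\mid q_\omega$, which forces $q_\omega\mid v$.

If $\|g_2^{-1}\gamma g_2\|\le3$, then $\sigma^{-1}\gamma\sigma$, whose entries lie in $b^{-1}\Z$, is upper triangular for the same reason. Its diagonal entries are rational eigenvalues of $\gamma$, so they are both $1$ or both $-1$. Hence $\sigma^{-1}\gamma\sigma=\pm\left(\begin{smallmatrix}1&v/b\\0&1\end{smallmatrix}\right)$ with $v\in\Z$ and $v\ll K$. If also $\gamma\in\Gamma$ and $\omega\in S$, then $\gamma$ fixes $\xi_\omega$ modulo each $p\mid q_\omega$, and again $q_\omega\mid v$. This proves \eqref{count}.

We now expand
\[ \prod_\omega W(t_\omega)=\sum_{(q_\omega)}\Big(\prod_\omega\beta_{q_\omega}\Big)\sum_S\prod_{\omega\notin S}\frac{-1}{\iota(q_\omega)}\prod_{\omega\in S}\1_{q_\omega\mid t_\omega} \]
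and insert \eqref{count}. Fix a vertex $\omega_*$. Every term has error $O(X^{39/32}(1+K/q_{\omega_*}))$. Indeed, if $\omega_*\in S$ we take $q=q_{\omega_*}$, and otherwise we take $q=1$ and use the factor $1/\iota(q_{\omega_*})$. The total error is
\[ \ll X^{39/32}(Q^8+KQ^7L)\ll X^{2-7\varepsilon}L, \]
which is acceptable for \eqref{box}. Since $q_0'$ is coprime to all the $q_\omega$, the main term in \eqref{major} is
\begin{equation}\label{mainterm}
\kappa\,\mathbf P(\mathcal C_0)\ \E_{\bm h^0,\bm h^1}\,\mathbf E\prod_\omega W(t_\omega).
\end{equation}

\emph{Step 4: the local densities.} We have $\mathbf P(p\mid t_\omega)=1/(p+1)$. Suppose that $(i_\omega,j_\omega)\ne(i_{\omega'},j_{\omega'})$. These two points remain distinct modulo every $p\ge y$, because $2H<y$. As $\SL_2(\F_p)$ acts doubly transitively on the projective line, it follows that
\begin{equation}\label{pair}
\mathbf P(p\mid t_\omega\text{ and }p\mid t_{\omega'})\le\frac1{p(p+1)}.
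\end{equation}
The term $q=1$ of $W$ vanishes, so we may assume that all $q_\omega>1$. Consider
\[ \mathbf E\prod_\omega\Big(\1_{q_\omega\mid t_\omega}-\frac1{\iota(q_\omega)}\Big). \]
If the $q_\omega$ are pairwise coprime, this is zero by independence. In every case it is bounded in absolute value by $\prod_p\mathfrak e_p$, where
\[ \mathfrak e_p=\mathbf E\prod_{\omega:\,p\mid q_\omega}\Big(\1_{p\mid t_\omega}+\frac1p\Big). \]
We have $\mathfrak e_p\ll1/p$ if $p$ divides some $q_\omega$. Summing over $(q_\omega)$, we get
\[ \mathbf E\prod_\omega W(t_\omega)\ll\prod_{p\le Q}\big(1+O(1/p)\big)\ll L^{O(1)}. \]
If the eight points $(i_\omega,j_\omega)$ are distinct and $p$ divides two of the $q_\omega$, then \eqref{pair} gives $\mathfrak e_p\ll1/p^2$. So for distinct points the bound improves to $L^{O(1)}\sum_{p\ge y}p^{-2}\ll L^{O(1)}/y$.

A coincidence between two of the points imposes a non-trivial linear equation on $(\bm h^0,\bm h^1)$. It therefore occurs for a proportion $O(1/H)$ of the choices. Hence \eqref{mainterm} is $O(X^2L^{O(1)}/(q_0y))$, and \eqref{box} follows.
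\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We first record two crude bounds. For $d\le X^{3/2}$, with $d$ squarefree in the second one,
\begin{equation}\label{crude}
\sum_{N\le X}A_N(d)\ll\frac{X^2L^3}d,\qquad g_N(d)\Sing(N)N\ll\frac{XL\,\tau(d)^{O(1)}}d.
\end{equation}
The second bound follows from Lemma \ref{poly}(1). The first sum is at most $L^2\sum\tau(v)$, taken over $v\le X^2$ with $d\mid av+b$. These $v$ lie in at most one class modulo $d/(a,d)$, and the greatest common divisor of that class and its modulus divides $b$. After removing this bounded factor, we apply Shiu's bound \cite{Shiu}. It states that the sum of $\tau(v)$ over $v\le x$ in a reduced class modulo $d'\le x^{4/5}$ is $O(x\ln x/d')$.

The terms with $r\le X^{231/256}$ have $rq\le X^{1-\varepsilon}$, so they are negligible by Lemma \ref{poly}(2). In the other terms, write $q=q_0q_1$ with $q_0\mid P(y)$ and $q_1$ rough. For any fixed $C$, Rankin's trick with exponent $1/\ln y$ gives
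\[ \sum_{q_0\mid P(y),\ q_0>X^{\varepsilon/2}}\frac{\tau(q_0)^C}{q_0}\ll L^{O(1)}\exp\big(-\varepsilon L^{1/3}/2\big). \]
So the terms with $q_0>X^{\varepsilon/2}$ are negligible by \eqref{crude}. We rename $rq_0$ as $r$ and $q_1$ as $q$. It remains to bound
\begin{equation}\label{rest}
\sum_{\substack{q_0\mid P(y)\\q_0\le X^{\varepsilon/2}}}\ \sum_{\substack{X^{231/256}<r\le X^{1-\varepsilon/2}\\q_0\mid r}}\mu(r)^2\sum_{\substack{N\le X\\2\mid N}}\Big|\sum_{(q,r)=1}\beta'_qE_N(rq)\Big|,
\end{equation}
where the coefficients $\beta'_q\in[-1,1]$ depend on $q_0$ and are supported on rough squarefree $q\le Q$.

For $(q,r)=1$ we have
\begin{multline}\label{three}
E_N(rq)=\Big(A_N(rq)-\frac{A_N(r)}{\iota(q)}\Big)+\frac{E_N(r)}{\iota(q)}\\
+\Sing(N)Ng_N(r)\Big(\frac1{\iota(q)}-g_N(q)\Big).
\end{multline}
We insert this into \eqref{rest} and drop the condition $(q,r)=1$. A common prime factor of $q$ and $r$ is at least $y$, so by \eqref{crude} the cost is $O(X^2L^{O(1)}/y)$.

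For the first term of \eqref{three}, we split $r$ into dyadic ranges and apply Proposition \ref{tri}. We take $F_1=F_2=L^{-1}\Lambda\1_{[1,X]}$, and we let $c_r(N)$ be the appropriate sign, or $0$ if $(r,N)$ does not occur in \eqref{rest}. After summing over $q_0$, the contribution is $O(X^2L^{O(1)}y^{-1/9})$. The second term is negligible by Lemma \ref{poly}(2).

For the third term, let $q\le Q$ be rough and squarefree. Then $\psi_N(q)$, $\iota(q)$ and $\varphi(q)$ are all $q(1+O(L/y))$, and $\rho_N(q)\le\tau(q)$. Also $|\Omega_q|=\varphi(q)$, so $\zeta_q(N)=\rho_N(q)-\varphi(q)/q$ has period $q$ and mean zero as a function of $N$. We have
\[ g_N(q)-\frac1{\iota(q)}=\frac{\zeta_q(N)}q+O\Big(\frac{\tau(q)L}{qy}\Big). \]
If $(q,q')=1$, then $\zeta_q\zeta_{q'}$ has period $qq'$ and mean zero. Otherwise $q$ and $q'$ share a prime $p\ge y$, and we estimate trivially. This gives
\[ \sum_{N\le X}\Big|\sum_q\beta'_q\frac{\zeta_q(N)}q\Big|^2\ll Q^2L^2+\frac{XL^{O(1)}}y. \]
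By the Cauchy--Schwarz inequality and \eqref{crude}, the third term contributes $O(X^2L^{O(1)}y^{-1/2})$. This proves the theorem. \qed

\section{Sieve}

Both applications use Richert's weights \cite{Ric} together with Iwaniec's form of the linear sieve. Let $\omega^\pm$ be the linear sieve functions divided by $e^\gamma$, where $\gamma$ is now Euler's constant. We need only
\[ \omega^+(s)=\frac2s\quad(2\le s\le3),\qquad\omega^-(4)=\frac{\ln3}2. \]

\begin{lem}\label{LS}
Let $0<\varepsilon<1/8$ and $M_1,M_2>1$. Let $2\le z\le(M_1M_2)^{1/2}$, and put $s=\ln(M_1M_2)/\ln z$. Let $\Pi$ be a product of distinct primes below $z$. Let $(a_n)$ be a finitely supported non-negative sequence, with $a_n=0$ if $p^2\mid n$ for some $p\mid\Pi$. Let $g$ be multiplicative with $0\le g(p)<1$, and suppose that
\[ \prod_{u\le p<t,\ p\mid\Pi}(1-g(p))^{-1}\le\frac{\ln t}{\ln u}\Big(1+\frac C{\ln u}\Big)\qquad(2\le u<t). \]
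For $x\ge0$, put $\mathcal E(d)=\sum_{d\mid n}a_n-g(d)x$ and $V=\prod_{p\mid\Pi}(1-g(p))$. Then
\[ e^\gamma xV(\omega^-(s)-\eta)-\mathcal R^-\le\sum_{(n,\Pi)=1}a_n\le e^\gamma xV(\omega^+(s)+\eta)+\mathcal R^+, \]
where $\eta\ll\varepsilon+O_{\varepsilon,C}((\ln M_1M_2)^{-1/3})$. Each $\mathcal R^\pm$ is a sum of $O_\varepsilon(1)$ terms
\[ \Big|\sum_{\substack{m<M_1,\ q<M_2\\mq\mid\Pi}}\alpha_m\beta_q\,\mathcal E(mq)\Big|, \]
with real coefficients $|\alpha_m|,|\beta_q|\le1$ that are independent of $(a_n)$, $x$ and $g$.
\end{lem}

\begin{proof}
This is \cite[Theorem 1]{Iw80}; see also \cite[Chapter 12]{FI}. We take the density to be zero on integers that are not squarefree, so that the corresponding remainders vanish.
\end{proof}

\subsection{The weighted sieve}

Let $f$ be non-degenerate of degree $k$. Fix numbers $\theta,v,\delta,\alpha$ with
\begin{equation}\label{param}
\tfrac14<v<1,\qquad0<\delta<(1-v)\theta,\qquad\theta-\delta<\alpha<1.
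\end{equation}
We assume that
\begin{equation}\label{H}
\sum_{N\le X,\ 2\mid N}\ \sum_{r\le X^\alpha}\Big|\sum_{q\le X^\delta}\beta_q\,\mu(rq)^2E_N(rq)\Big|\quad\text{is negligible,}
\end{equation}
uniformly for $\beta_q\in[-1,1]$. Put
\[ D=X^\theta,\qquad z=D^{1/4},\qquad Y=D^v,\qquad V_N(t)=\prod_{p<t}(1-g_N(p)). \]
Note that $v\theta<\theta-\delta<1$. An admissible $N$ is even and has $\rho_N(p)\le\psi_N(p)-1$ for all $p$. With Lemma \ref{poly}(1), this gives
\begin{equation}\label{gbound}
g_N(p)\le\min(C/p,\,1-1/p),\qquad V_N(z)\gg L^{-O(1)},
\end{equation}
where $C$ depends only on $f$.

At small primes the density $g_N(p)$ varies irregularly with $N$. At large primes it has dimension one for almost all $N$.

\begin{lem}\label{dim}
For all even $N\le X$ outside a set of size $O(Xy^{-1/3})$, we have
\[ \sum_{u\le p<t}g_N(p)=\ln\frac{\ln t}{\ln u}+O\Big(\frac1{\ln u}\Big)\qquad(y\le u<t\le Y). \]
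\end{lem}

\begin{proof}
We have $g_N(p)=\rho_N(p)/p+O(p^{-2})$. The mean of $\rho_N(p)$ over $N\bmod p$ is $|\Omega_p|/p$. By the Lang--Weil estimate \cite{LW}, this is $c(p)+O(p^{-1/2})$, where $c(p)$ is the number of absolutely irreducible components of $f=0$ modulo $p$ that are defined over $\F_p$. Since $f$ is irreducible over $\Q$, its absolutely irreducible factors are conjugate. So, for all large $p$, the number $c(p)$ counts the primes of degree one above $p$ in the field of definition of one factor. The prime ideal theorem then shows that $\sum_{u\le p<t}|\Omega_p|/p^2$ satisfies the stated formula.

The function $\zeta_p(N)=\rho_N(p)-|\Omega_p|/p$ is bounded, with period $p$ and mean zero. We expand it in additive characters and apply the dual form of the large sieve. For $y\le P\le Y$, this gives
\[ \sum_{N\le X}\Big|\sum_{P\le p<2P}\frac{\zeta_p(N)}p\Big|^2\ll\frac{X+P^2}P\ll\frac Xy. \]
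So, apart from $O(XLy^{-1/2})$ values of $N$, the inner sum is at most $y^{-1/4}$ in absolute value for every $P=2^jy\le Y$. The at most two incomplete dyadic blocks in $[u,t)$ contribute $O(1/\ln u)$.
\end{proof}

We therefore remove the primes below $y$ in advance. Let $\mathcal A_N$ be the collection of the values $|f(m,n)|$ with $m+n=N$, weighted by $\Lambda(m)\Lambda(n)$, that are rough and are not divisible by $p^2$ for any $p<Y$. Let $B_N(d)$ be the total weight of the multiples of $d$ in $\mathcal A_N$. Put
\[ x_N=\Sing(N)NV_N(y),\qquad\mathcal E_N(d)=B_N(d)-g_N(d)x_N,\qquad\Pi_0=\prod_{y\le p<Y}p. \]

\begin{lem}\label{pre}
Uniformly for $\beta_q\in[-1,1]$, the following sum is negligible:
\[ \sum_{\substack{N\le X\\N\text{ admissible}}}\ \sum_{r\le X^{\theta-\delta}}\Big|\sum_{\substack{q\le X^\delta\\rq\mid\Pi_0}}\beta_q\,\mathcal E_N(rq)\Big|. \]
\end{lem}

\begin{proof}
Define $B_N^*(d)$ in the same way as $B_N(d)$, but without the condition on squares. We first show that $B_N$ may be replaced by $B_N^*$.

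As $f$ and $\partial f/\partial x_1$ are coprime, some $\Z[x_1,x_2]$-linear combination of them is a non-zero polynomial in $x_2$. So, for $y\le p<Y$, there are $O(1)$ classes $n\bmod p$ for which $f(\cdot,n)$ has a multiple root in $\F_p$. For $n$ in these classes, the condition $p^2\mid f(m,n)$ confines $m$ to $O(1)$ classes modulo $p$, by Lemma \ref{poly}(1). For all other $n$, it confines $m$ to $O(1)$ classes modulo $p^2$. Summing over $p$, we find that the condition on squares removes $O(X^2/y+XY)$ pairs $(m,n)$ in total. A rough value of $f$ has $O(L^{1/3})$ prime factors, and hence $y^{o(1)}$ divisors. So the effect of these pairs is negligible.

Let $\eta_0=\alpha-\theta+\delta>0$, and take $\lambda^\pm_h$ from Lemma \ref{FL} with sifting limit $y$ and $Z=X^{\eta_0}$. For $d\mid\Pi_0$, put $U_N^\pm(d)=\sum_h\lambda_h^\pm A_N(hd)$. Then $U_N^-(d)\le B_N^*(d)\le U_N^+(d)$, and by \eqref{gbound},
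\begin{equation}\label{Upm}
U_N^\pm(d)-g_N(d)x_N=\sum_h\lambda_h^\pm E_N(hd)+O\big(g_N(d)x_N\exp(-\eta_0L^{1/3})\big).
\end{equation}
With $q$ restricted as in the statement, we have
\begin{multline*}
\Big|\sum_q\beta_q\big(B_N^*(rq)-g_N(rq)x_N\big)\Big|\\
\le\Big|\sum_q\beta_q\big(U_N^+(rq)-g_N(rq)x_N\big)\Big|+\sum_q\big(U_N^+(rq)-U_N^-(rq)\big).
\end{multline*}
We insert \eqref{Upm} into both sums and sum over $r$ and $N$. The $O$-terms are negligible. The product $hr\le X^\alpha$ determines $h$ and $r$. So the other terms are bounded by three sums of the form \eqref{H}, with coefficients $\beta_q\1_{q\mid\Pi_0}$ or $\1_{q\mid\Pi_0}$.
\end{proof}

Put
\[ I(v)=\int_{1/4}^v\frac{1-t/v}{t(1-t)}\,dt=\ln(4v)-\Big(\frac1v-1\Big)\ln\frac3{4(1-v)}. \]

\begin{prop}\label{weighted}
Assume \eqref{param} and \eqref{H}. Let $\lambda>0$ and the integer $\ell$ satisfy
\[ \lambda\ln3>I(v),\qquad\lambda+\frac k{v\theta}<\ell+1. \]
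Then, for any $A>0$, all but $O(XL^{-A})$ admissible $N\in(X/2,X]$ can be written as $p_1+p_2$ with $|f(p_1,p_2)|\in\PP_\ell$.
\end{prop}

\begin{proof}
Let $N$ be admissible and satisfy the conclusion of Lemma \ref{dim}. Let $S_d(t)$ be the total weight of the elements of $\mathcal A_N$ that are divisible by $d$ and coprime to $P(t)$. Consider
\[ S=\lambda S_1(z)-\sum_{z\le p<Y}\Big(1-\frac{\ln p}{\ln Y}\Big)S_p(z). \]
Put $M_N=e^\gamma\Sing(N)NV_N(z)$, so that $M_N\gg XL^{-O(1)}$. We apply Lemma \ref{LS} with a small fixed $\varepsilon$, sifting only by primes at least $y$. Its hypothesis on $g=g_N$ holds with $C=O(1)$, by Lemma \ref{dim}.

With $M_1=X^{\theta-\delta}$ and $M_2=X^\delta$, we obtain
\[ S_1(z)\ge M_N\Big(\frac{\ln3}2-O(\varepsilon)\Big)-\mathcal R^-. \]
Next let $p\in[P,2P)$, where $P=2^jz<Y$. We apply the lemma to the multiples of $p$ in $\mathcal A_N$, with
\[ x=g_N(p)x_N,\qquad M_1=\frac{X^{\theta-\delta}}{2P}>1,\qquad M_2=X^\delta, \]
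and with $z'=\min(z,(D/2P)^{1/2})$ in place of $z$. Then $2\le s\le3$. By Lemma \ref{dim}, we have $V_N(z')=(1+o(1))V_N(z)\ln z/\ln z'$. Hence
\[ S_p(z)\le S_p(z')\le g_N(p)M_N\Big(\frac1{2(1-\ln p/\ln D)}+O(\varepsilon)\Big)+\mathcal R_p^+. \]

The remainder $\mathcal R_p^+$ involves $\mathcal E_N(pmq)$, where $pm\le X^{\theta-\delta}$, and $pm$ determines $p$. The coefficients $\beta_q$ depend on $P$, but not on $p$ or $N$. So the sum of $\mathcal R^-+\sum_p\mathcal R_p^+$ over $N$ is bounded by $O_\varepsilon(L)$ sums of the form in Lemma \ref{pre}. Therefore $\mathcal R^-+\sum_p\mathcal R_p^+=o(M_N)$ for all but $O(XL^{-A})$ of our integers $N$. For such $N$, Lemma \ref{dim} and partial summation give
\[ S\ge M_N\Big(\frac{\lambda\ln3-I(v)}2-O(\varepsilon)\Big)\gg XL^{-O(1)}, \]
if $\varepsilon$ is small enough.

The pairs $(m,n)$ in which $m$ or $n$ is a proper prime power contribute at most $O(X^{1/2}L^2)$ to $S$. So there are primes $p_1+p_2=N$ such that $n_0=|f(p_1,p_2)|$ is coprime to $P(z)$, is not divisible by $p^2$ for any $p<Y$, and satisfies
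\[ \sum_{p\mid n_0,\ p<Y}\Big(1-\frac{\ln p}{\ln Y}\Big)<\lambda. \]
The summand is non-positive for $p\ge Y$. So the inequality persists when we sum over all prime factors of $n_0$, with multiplicity. Their number is thus less than
\[ \lambda+\frac{\ln n_0}{\ln Y}\le\lambda+\frac k{v\theta}+o(1)<\ell+1.\qedhere \]
\end{proof}

\subsection{Primes with $p_1+p_2=N$, $f(p_1,p_2)\in\PP_{k+1}$}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $\theta<1$ and $v\in(1/4,1)$ with $k/(v\theta)<k+1/2$. Then choose $0<\delta<(1-v)\theta$ and $\alpha\in(\theta-\delta,1-\delta)$. Since $\alpha+\delta<1$, Lemma \ref{poly}(2) gives \eqref{H}. We have $I(v)<\ln4<\frac32\ln3$. So Proposition \ref{weighted} applies with $\lambda=3/2$ and $\ell=k+1$. The theorem follows on summing over dyadic ranges of $N$.
\end{proof}

\subsection{Primes with $p_1+p_2=N$, $2p_1p_2+1\in\PP_2$}

\begin{proof}[Proof of Theorem \ref{T3}]
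The polynomial $ax_1x_2+b$ is non-degenerate of degree $2$. Take
\[ \theta=1.095,\qquad v=0.9,\qquad\delta=0.096,\qquad\alpha=0.9995,\qquad\lambda=0.965. \]
Then \eqref{param} holds. Since $\delta<25/256=0.0976\ldots$, Theorem \ref{T2} gives \eqref{H}. Moreover,
\[ I(0.9)=\ln3.6-\frac{\ln7.5}9=1.0570\ldots<1.0601\ldots=\lambda\ln3 \]
and
\[ \lambda+\frac2{v\theta}=2.9944\ldots<3. \]
So Proposition \ref{weighted} applies with $\ell=2$. Summing over dyadic ranges of $N$ gives the general statement.

It remains to check that every multiple $N$ of $6$ is admissible for $2x_1x_2+1$. For $p=2$ and $p=3$ we may take $l=1$. For $p\ge5$, the polynomial $l(N-l)(2l(N-l)+1)$ has at most four roots modulo $p$. This completes the proof.
\end{proof}

\end{document}
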